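\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{John's theorem without sign conditions for wave equations with a scale invariant damping and a cubic convolution or an odd power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\p_t^2v-\Delta v+\frac{\mu}{1+t}\p_tv=N(v)$ in dimension $n\ge3$, where $\mu\ge0$ and $N(v)$ is the cubic convolution $(|x|^{-\gamma}*v^2)v$ or the odd power $|v|^{p-1}v$. We ask when every nontrivial solution with compactly supported data blows up, as in John's theorem for the nonnegative source $|v|^p$.

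The first aim is to show that John's theorem fails for the odd power. For every $p$ strictly between $1+\frac{2}{n+\mu-1}$ and the Strauss exponent $p_0(n+\mu)$, we construct a global solution that stays in a thin shell around a light cone.

The second aim is to prove blow-up for all nontrivial compactly supported data of finite energy, with no condition on sign, size or symmetry. We do this for the odd power with $1<p\le1+\fr&#8203;ac{2}{n+\mu-1}$, and for the cubic convolution with $\gamma>0$ and $\gamma+\mu\le1$, which includes the undamped Coulomb case.

Thus the odd power has a second critical exponent, $1+\frac{2}{n+\mu-1}$, below the Strauss exponent.
\end{abstract}

\tableofcontents

\section{Setting of our problem and known results}

Let $n\ge3$ and $\mu\ge0$. We consider real-valued solutions of
\begin{equation}\label{IVP}
\begin{cases}
\p_t^2v-\Delta v+\dfrac{\mu}{1+t}\p_tv=N(v),&(x,t)\in\R^n\times[0,T),\\
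(v,\p_tv)(x,0)=(v_0(x),v_1(x)),&x\in\R^n,
\end{cases}
\end{equation}
with compactly supported data and one of the nonlinearities
\begin{align}
N(v)&=(V_\gamma*v^2)v,\qquad V_\gamma(x):=|x|^{-\gamma},\tag{H}\label{H}\\
N(v)&=G(v):=|v|^{p-1}v,\qquad p>1.\tag{P}\label{P}
\end{align}
Let $p_0(d)$ be the Strauss exponent, that is, the positive root of $(d-1)p^2-(d+1)p-2=0$. We also set
\[
p_K(d):=1+\frac{2}{d-1}<p_0(d).
\]

We first recall the results for $N(v)=|v|^p$. When $\mu=0$, small data can blow up for $p\le p_0(n)$ \cite{J79,Si84,YZ06}, and small data give global solutions for $p_0(n)<p\le\frac{n+3}{n-1}$ \cite{GLS}. The number $p_K(n)$ appears in Kato's blow-up theorem \cite{Ka80}. A damping of moderate size replaces $p_0(n)$ by $p_0(n+\mu)$. See \cite{DLR15,IS18}, and \cite{LY26} for recent existence results.

For $n=3$ and $\mu=0$, John \cite{J79} proved much more than blow-up of some small data. If $1<p<p_0(3)$, then \emph{every} nontrivial classical solution with compactly supported data blows up. His proof uses the positivity of the source and of the fundamental solution.

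Next we recall the results for the cubic convolution, whose Cauchy problem goes back to Menzala and Strauss \cite{MS82}. Let $n=3$. For $\mu=0$, Hidano \cite{H00} proved blow-up for some small positive data when $0<\gamma<2$, and small data scattering when $2<\gamma<\frac52$. See \cite{T03,K04} for $2\le\gamma<3$. For $\mu=2$, Ikeda, Tanaka and Wakasa \cite{ITW} showed that the threshold moves to $\gamma=0$. Their blow-up theorem assumes that $v_0=0$ and that $v_1$ is radial and nonnegative.

The sources \eqref{H} and \eqref{P} have no sign. Blow-up for them is usually obtained either from data that keep the solution positive, or from an energy condition as in Levine's method \cite{L74}. Neither approach decides whether a general oscillating solution can live forever. For the heat equation, sign changes do lower the critical exponent \cite{MY97}. This leads to the question studied here: \emph{for which parameters does John's theorem hold for \eqref{H} and \eqref{P}?}

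Our first aim is to construct global solutions for \eqref{P} when $p_K(n+\mu)<p<p_0(n+\mu)$. Below the Strauss exponent, blow-up is driven by the tail that the nonlinearity leaves behind the wave front. We cancel this tail exactly. The essential point is that $G$ is not smooth at $0$. A moving zero of the solution therefore acts on the tail through a fractional integral, and this integral can be inverted.

Our second aim is to prove John's theorem for \eqref{P} when $p\le p_K(n+\mu)$, and for \eqref{H} when $\gamma+\mu\le1$. The potential energy of a global solution turns out to be integrable in time, which is faster decay than a radiating wave permits. We show that the energy cannot escape to high frequencies, so it must tend to zero. A rigidity argument then shows that the solution vanishes.

Several ingredients come from earlier work. The dilation and conformal identities are classical; see \cite{GV87} for their use together with Sobolev inequalities. Hyperbolic coordinates were applied to the Strauss problem in \cite{Ta01}. The idea that a monotone functional must stay bounded below, since otherwise the solution blows up, is used in \cite{AM01}. The dilation multiplier in the exterior of a light cone is modelled on the uniqueness theorems of Alexakis and Shao \cite{AS15}. The singularity of $G(v)$ at a simple zero of $v$ is used in \cite{PT25} to prove ill-posedness, whereas we use it as a control.

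\section{Main Results}

\begin{definition}[Solution, John's property]
A solution on $[0,T)$ is a function $v\in C([0,T);H^1(\R^n))\cap C^1([0,T);L^2(\R^n))$ that satisfies \eqref{IVP} in the sense of distributions. It is global if $T=\infty$. We say that \eqref{IVP} has John's property if the only global solution with compactly supported data is $v\equiv0$.
\end{definition}

\subsection{Existence result}

\begin{thm}[Global solutions below the Strauss exponent]\label{T1}
Let $n\ge3$, $\mu\ge0$ and $p_K(n+\mu)<p<p_0(n+\mu)$. For every sufficiently small $\delta>0$, problem \eqref{IVP} with \eqref{P} has a nontrivial global solution $v$ which is radial and locally Lipschitz, and satisfies
\[
\supp v\subset\{(x,t):\ \big||x|-1-t\big|\le\delta\},\qquad |v(x,t)|\le C(1+t)^{-\frac{n+\mu-1}{2}}.
\]
\end{thm}

\subsection{Blow-up results}

In the next two theorems, $N$ is Lipschitz from bounded subsets of $H^1$ to $L^2$. Hence \eqref{IVP} is locally well posed, forward and backward in time, and has finite propagation speed. If the lifespan is finite, the $H^1\times L^2$ norm of the solution becomes unbounded.

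\begin{thm}[Blow-up of all solutions, cubic convolution]\label{T2}
Let $n\ge3$, $\mu\ge0$, $\gamma>0$ and $\gamma+\mu\le1$. For every compactly supported $(v_0,v_1)\in H^1\times L^2$ other than $(0,0)$, the solution of \eqref{IVP} with \eqref{H} blows up in finite time.
\end{thm}

\begin{thm}[Blow-up of all solutions, odd power]\label{T3}
Let $n\ge3$, $\mu\ge0$ and $1<p\le p_K(n+\mu)$. For every compactly supported $(v_0,v_1)\in H^1\times L^2$ other than $(0,0)$, the solution of \eqref{IVP} with \eqref{P} blows up in finite time.
\end{thm}

\begin{cor}[The second critical exponent]
Let $n\ge3$, $\mu\ge0$ and $1<p<p_0(n+\mu)$. Then \eqref{IVP} with \eqref{P} has John's property if and only if
\[
p\le1+\frac{2}{n+\mu-1}.
\]
\end{cor}

\begin{rem}
For $n=3$ and $\mu=0$, John's theorem for $|v|^p$ covers $1<p<1+\sqrt2$. For $|v|^{p-1}v$ it is true when $1<p\le2$ and false when $2<p<1+\sqrt2$. For $n=3$ and $\mu=2$ the threshold is $p=\frac32$.
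\end{rem}

\begin{rem}
The data in Theorem \ref{T1} lie in $W^{1,\infty}\times L^\infty$. We do not claim that they are smooth or small, and we do not treat the endpoint $p=p_0(n+\mu)$. The condition $\gamma+\mu\le1$ is the counterpart of $p\le p_K(n+\mu)$: both say that $N(v)/v$, evaluated on a linear wave, is not integrable along light rays. We do not know whether \eqref{H} has John's property for $1<\gamma+\mu<2$, because the proof of Theorem \ref{T1} does not apply to a smooth nonlinearity.
\end{rem}

Section \ref{S3} contains the proof of Theorem \ref{T1}. Section \ref{S4}, which is independent of it, contains the proofs of Theorems \ref{T2} and \ref{T3}. Throughout, we write
\[
r:=|x|,\qquad m:=\frac{n-1}{2},\qquad c_\mu:=\frac{\mu(2-\mu)}{4}\le\frac14.
\]

\section{Proof of the existence result}\label{S3}

Set
\[
\kappa:=\frac{(n+\mu-1)(p-1)}{2}-1,\qquad \theta:=\frac1\kappa.
\]
The assumption of Theorem \ref{T1} is equivalent to $\kappa>0$ and $\theta>p$. It implies $p<3$. Let $k:=\lfloor p\rfloor+1$, fix $s$ with $p<s<\min\{\theta,k\}$, and put
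\[
I:=[-3,3],\qquad X:=W^{s,1}(0,1),\qquad Y:=W^{s+1,1}(0,1).
\]
Here $W^{s,1}=B^s_{1,1}$. We use the following standard facts \cite{RS96}. Since $s>1$, these spaces are Banach algebras of continuous functions, and composition with a smooth function is Lipschitz on their bounded subsets. As functions of $y$, we have $y^{\theta-1}\in X$ and $y_+^\theta\in W^{s+1,1}(I)$, and $G(y-\xi)$ is bounded in $X$ for $\xi\in I$.

We fix a bounded linear extension operator $\varphi\mapsto\overline\varphi$ from $X$ to $W^{s,1}(I)$ with $\overline1=1$.

\subsection{Useful lemmas}

\begin{lem}\label{L1}
Let $q\ge p$ and $\xi\in I$. If $H\in W^{s+1,1}(I)$ and $H(\xi)=H'(\xi)=0$, then
\[
\big\||y-\xi|^{q-1}H\big\|_{W^{s+1,1}(I)}\le C\|H\|_{W^{s+1,1}(I)},
\]
with $C$ independent of $\xi$. Moreover, if $H\in Y$ and $H(0)=0$, then $\|y^{\theta-1}H\|_Y\le C\|H\|_Y$.
\end{lem}

\begin{proof}
Let $j\in\{k,k+1\}$ and $H\in W^{j,1}(I)$. Let $H_1$ be $H$ minus its affine Taylor polynomial at $\xi$. Then $H_1^{(i)}$ is bounded for $i<j$, and $H_1=O(|y-\xi|)$. If $j\ge3$, we also have $H_1=O(|y-\xi|^2)$ and $H_1'=O(|y-\xi|)$.

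By the Leibniz rule, the $j$-th derivative of $|y-\xi|^{q-1}H_1$ is the sum of an $L^1$ function and terms of size $|y-\xi|^{q-2}$ if $j=2$, or $|y-\xi|^{q+1-j}$ if $j\ge3$. Since $j\le p+2$, these terms are integrable unless $q=p=2$ and $j=4$. In that case the singular terms vanish away from $\xi$, and the fourth derivative is a finite measure.

Thus $H\mapsto|y-\xi|^{q-1}H_1$ is bounded from $W^{j,1}$ to $B^j_{1,\infty}$, uniformly in $\xi$. Real interpolation gives the first claim, because $k<s+1<k+1$. For the second, subtract $H'(0)y$ from $H$ and use $y^\theta\in Y$.
\end{proof}

The next lemma isolates the singular part of $G(\Phi)$ at a simple zero.

\begin{lem}\label{L2}
There is $\eta>0$ with the following property. Let $\iota=\pm1$ and $\xi\in I$. On the set of $\Phi$ with $\Phi(\xi)=0$ and $\|\Phi'-\iota\|_{W^{s,1}(I)}\le\eta$, the map
\[
\Phi\mapsto G(\Phi)-G(\Phi'(\xi))\,G(y-\xi)
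\]
is Lipschitz from $W^{s+1,1}(I)$ to $Y$, uniformly in $\xi$. It vanishes at $\Phi=\iota(y-\xi)$.
\end{lem}

\begin{proof}
Write $\Phi=(y-\xi)A$, where $A(y)=\int_0^1\Phi'(\xi+\vartheta(y-\xi))\,d\vartheta$. The dilations in this formula do not increase the sup norm, and they multiply the top-order seminorm by at most $\vartheta^{s-1}$. Hence $\Phi'\mapsto A$ is bounded on $W^{s,1}(I)$, and $A$ is close to $\iota$.

The expression in the lemma equals $|y-\xi|^{p-1}H$, where $H=(y-\xi)\{G(A)-G(A(\xi))\}$. Since $(y-\xi)A'=\Phi'-A$, we have
\[
H'=G(A)-G(A(\xi))+G'(A)(\Phi'-A).
\]
This is Lipschitz in $\Phi'$ with values in $W^{s,1}(I)$, because $G$ is smooth near $\iota$. Also $H(\xi)=H'(\xi)=0$, so Lemma \ref{L1} applies.
\end{proof}

For $f\in L^1(I)$, define
\[
\cG f:=\Big(\int_IG(y-\xi)f(\xi)\,d\xi,\ \int_I\xi f(\xi)\,d\xi\Big)\in X\times\R.
\]

\begin{lem}\label{L3}
There is a bounded linear map $\mathcal T:Y\times\R\to L^1(I)$ such that $\cG\mathcal T$ is the identity.
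\end{lem}

\begin{proof}
Extend $F\in Y$ linearly and boundedly to a function in $W^{s+1,1}(\R)$ supported in $[-1,2]$. Away from the origin,
\[
\widehat G(\zeta)=-2i\,\Gamma(p+1)\cos(\pi p/2)\,\operatorname{sgn}\zeta\;|\zeta|^{-p-1},
\]
and the constant is not zero since $1<p<3$. Let $K$ be the Fourier multiplier $1/\widehat G$. It is homogeneous of degree $p+1<s+1$. Hence $KF\in L^1(\R)$, and $|KF(\xi)|\le C\|F\|_Y|\xi|^{-p-2}$ for $|\xi|\ge3$.

We have $G*KF=F$. Indeed, this holds for each Littlewood--Paley piece of $F$, and the pieces of $KF$ are summable in $L^1((1+|\xi|)^pd\xi)$.

If $p=2$, then $KF=F'''/4$ is supported in $I$, and it remains to solve $\cG f=(0,1)$. Take $f=f_1+f_2$, where $f_1$ and $f_2$ are supported in $(-3,-2)$ and $(2,3)$ respectively, and both have the moments $0,\frac12,0$ of orders $0,1,2$.

Now let $p\ne2$. The contribution of $|\xi|>3$ to $G*KF$ is bounded in $C^\infty[0,1]$. So $(F,\varrho)\mapsto\cG(KF|_I)$ is the identity plus a compact operator on $Y\times\R$, and its range is closed and of finite codimension. It suffices to show that $\cG(C_0^\infty(2,3))$ is dense in $Y\times\R$, since a complement of the range can then be chosen inside this set.

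Suppose that $(\ell,c)\in Y^*\times\R$ annihilates this set. Then $\ell((\xi-y)^p)=c\xi$ for $2<\xi<3$, and hence for all $\xi>1$ by analyticity. Expand the left side in the powers $\xi^{p-j}$ as $\xi\to\infty$. Since $p$ is not an integer, we get $c=0$ and $\ell(y^j)=0$ for all $j\ge0$. Polynomials are dense in $Y$, so $\ell=0$.
\end{proof}

\subsection{Introduction of the profile}

We look for a solution of the form
\[
v=A\,r^{-m}(1+t)^{-\mu/2}\,\Psi(z,y),\qquad z=\frac{r-1-t}{\delta},\quad y=(1+t+r)^{-\kappa},
\]
where $A^{p-1}=2^{1-\kappa}\kappa/\delta$. A direct computation turns \eqref{IVP} into
\begin{equation}\label{prof}
\p_z\p_y\Psi=F(z,\Psi):=G(a_1\Psi)+\delta y^{\theta-1}a_2\Psi.
\end{equation}
Here $a_1,a_2$ are the following smooth functions of $\zeta=\delta zy_+^\theta$:
\[
a_1^p=(1+\zeta)^{-m(p-1)}(1-\zeta)^{-\frac{\mu(p-1)}2},\qquad
a_2=-\frac1\kappa\Big(\frac{m(m-1)}{(1+\zeta)^2}+\frac{c_\mu}{(1-\zeta)^2}\Big).
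\]
It suffices to find a Lipschitz solution of \eqref{prof} on $\R\times[0,1]$ that is supported in $|z|\le1$ and satisfies $\Psi(0,y)\ne0$ for all $y$. The corresponding $v$ is locally Lipschitz, has the stated support and decay, and satisfies $(\p_t^2-\Delta)v\in L^\infty_{\rm loc}([0,\infty);L^2)$. It is therefore a global solution.

We construct the part $z\le0$ (index $\iota=+1$) and the part $z\ge0$ (index $\iota=-1$) separately. Each part starts from zero at its outer end. It consists of a tall thin positive bump, a layer in which a zero of $\Psi(z,\cdot)$ sweeps across $I$, and half of a negative bump. A control $f$ determines how fast the zero moves, and it will be chosen so that the two parts match at $z=0$.

Both parts are parametrized by $\sigma\in[-4,4]$. Define $b$, $\xi_\iota$ and $\lambda_\iota$ by
\[
\begin{array}{c|ccc}
&-4\le\sigma<-3&-3\le\sigma\le3&3<\sigma\le4\\ \hline
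b&-c_1(\sigma+4)(\sigma+3)&0&-c_2(\sigma-3)\\
\xi_\iota&-3\iota&\iota\sigma&3\iota(4-\sigma)\\
\lambda_\iota&B^{-p}&\e\{1+f^\iota(\iota\sigma)\}&B^{-p}
\end{array}
\]
Here $\|f\|_{L^1(I)}\le1$ and $f^\iota:=\max\{\iota f,0\}$, so that $f^+-f^-=f$. The constants $c_1,c_2>0$ are chosen so that $g(\sigma):=\int_{-4}^\sigma G(b)\,d\sigma'$ equals $1$ on $[-3,3]$ and $g(4)=0$. We take $\e>0$ small, then $B$ with $B^{-1}+B^{1-p}\le\e^2$, and then any $0<\delta\le B^{-1}$. All constants below are independent of $\e$, $B$, $\delta$ and $f$.

The unknown is $\varphi_\iota\in C([-4,4];X)$, which will be $\p_y\Psi$. Put
\begin{equation}\label{ans}
z_\iota(\sigma):=-\iota\int_\sigma^4\lambda_\iota\,d\sigma',\qquad
\Psi_\iota(\sigma,y):=Bb(\sigma)+\int_{\xi_\iota(\sigma)}^y\overline{\varphi_\iota(\sigma)}\,dy'.
\end{equation}
Then $|z_\iota|\le1$, and \eqref{prof} becomes
\begin{equation}\label{IE}
\varphi_\iota(\sigma)=\iota\int_{-4}^\sigma\lambda_\iota F(z_\iota,\Psi_\iota)\,d\sigma'.
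\end{equation}

We say that a quantity depending on $f$ is $\cO(\e)$ in a given space if both its norm and its Lipschitz constant with respect to $f\in L^1(I)$ are at most $C\e$. For example, $z_\iota(\sigma)=\cO(\e)$.

\begin{prop}\label{P1}
For small $\e$, equation \eqref{IE} has a solution such that, uniformly in $\sigma$,
\begin{align}
\varphi_\iota-\iota g&=\cO(\e)\quad\text{in }X,\label{e1}\\
B^{-p}G(a_1\Psi_\iota)-G(b)&=\cO(\e^2)\quad\text{in $Y$, for }3\le|\sigma|\le4.\label{e2}
\end{align}
\end{prop}

\begin{proof}
We work in the set where $\sup_\sigma(\sigma+4)^{-1}\|\varphi_\iota-\iota g\|_X\le\eta_0$, with $\eta_0$ small and fixed. Write $\Psi_\iota=Bb+\phi$. Then $\phi$ is bounded in $Y$ and close to $\iota g(y-\xi_\iota)$.

For $3\le|\sigma|\le\frac72$, it follows that $\phi$ has the same sign as $b$ and that $|\phi|\ge c$ on $[0,1]$. For $\frac72\le|\sigma|\le4$, we have $\|\phi\|_Y\le C|b|$. In both cases the functions $\Psi^\vartheta:=b+\vartheta\phi/B$, $0\le\vartheta\le1$, satisfy
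\[
\min_{[0,1]}|\Psi^\vartheta|\ge c\|\Psi^\vartheta\|_Y,\qquad\|\Psi^\vartheta\|_Y\le C.
\]
By homogeneity, $G'(\Psi^\vartheta)$ is bounded in $Y$. Also $a_1^p-1=O(\delta)$ in $Y$. The mean value theorem now shows that, for $3\le|\sigma|\le4$, the left side of \eqref{e2} has norm at most $C/B$ in $Y$. It is also Lipschitz in $(\varphi_\iota(\sigma),z_\iota)\in X\times\R$ with constant $C/B$. The same bounds hold in $X$ for $B^{-p}\delta y^{\theta-1}a_2\Psi_\iota$.

For $|\sigma|\le3$, Lemma \ref{L2} applies to $\Phi=a_1\Psi_\iota$. It shows that $F(z_\iota,\Psi_\iota)$ is bounded in $X$ and Lipschitz in $(\varphi_\iota(\sigma),z_\iota)$. On this interval, $\lambda_\iota=\cO(\e)$ in $L^1$.

The right side of \eqref{IE} is therefore within $C\e$ of $\iota g$ in the weighted norm, and it is $C\e$-Lipschitz in $(\varphi_\iota,f)$. The contraction principle gives a solution with \eqref{e1}, and \eqref{e2} follows.
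\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We choose $f$ so that $\varphi_+(4)=\varphi_-(4)$. By \eqref{IE},
\[
\varphi_+(4)-\varphi_-(4)=\sum_\iota\int_{-4}^4\lambda_\iota F(z_\iota,\Psi_\iota)\,d\sigma.
\]
The term $G(b)$ from \eqref{e2} contributes nothing, since $g(4)=0$.

On $|\sigma|\le3$ we use $\xi=\iota\sigma$ as the variable. Lemma \ref{L2} and \eqref{e1} give
\[
G(a_1\Psi_\iota)=\{\iota+e_\iota(\xi)\}G(y-\xi)+\cO(\e),
\]
where $e_\iota(\xi)=\cO(\e)$ is a scalar and the last term is measured in $Y$. We also have $\Psi_\iota|_{y=0}=-\iota\xi+\cO(\e)$.

For every $\sigma$, the second part of Lemma \ref{L1} shows that
\[
\delta y^{\theta-1}\big\{a_2\Psi_\iota-(a_2\Psi_\iota)|_{y=0}\big\}
\]
is $\cO(\delta)$ in $Y$ if $|\sigma|\le3$, and $\cO(\delta B)$ in $Y$ otherwise.

Since $\sum_\iota\iota(1+f^\iota)=f$ and $B^{1-p}\le\e^2$, we obtain
\begin{equation}\label{match}
\e^{-1}\{\varphi_+(4)-\varphi_-(4)\}=\mathcal H_1(f)-\delta a_2(0)y^{\theta-1}\mathcal H_2(f),
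\end{equation}
where
\[
(\mathcal H_1(f),\mathcal H_2(f))=\cG\big(f+\mathcal R_1(f)\big)+\mathcal R_2(f).
\]
Here $\mathcal R_1=\sum_\iota(1+f^\iota)e_\iota$ is $\cO(\e)$ in $L^1(I)$, and $\mathcal R_2$ is $\cO(\e)$ in $Y\times\R$.

For small $\e$, the map $f\mapsto-\mathcal R_1(f)-\mathcal T\mathcal R_2(f)$ is a contraction of the unit ball of $L^1(I)$. At its fixed point, Lemma \ref{L3} gives $\mathcal H_1=0$ and $\mathcal H_2=0$. Thus $\varphi_+(4)=\varphi_-(4)$ by \eqref{match}. Since $\xi_\iota(4)=0$, also $\Psi_+(4,\cdot)=\Psi_-(4,\cdot)$.

Define $\Psi(z_\iota(\sigma),y):=\Psi_\iota(\sigma,y)$, and extend it by zero. Both $\Psi$ and $\p_y\Psi$ are continuous across $z=0$ and vanish at the two outer ends. So \eqref{IE} shows that \eqref{prof} holds on $\R\times(0,1)$ in the sense of distributions.

By \eqref{IE}, $\varphi_\iota$ is Lipschitz as an $X$-valued function of $z$. The parameter $\sigma$ is Lipschitz in $z$, because $\lambda_\iota$ has a positive lower bound. Hence $\Psi$ is Lipschitz by \eqref{ans}. Finally, $\Psi(0,y)=-c_2B+O(\e)\ne0$. \qed

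\section{Proof of the blow-up results}\label{S4}

Let $v$ be a global solution with data supported in $|x|\le R$. By backward uniqueness, it is enough to show that $v$ vanishes at some time.

We shift the time variable so that the initial time is $R+1$. Then the damping coefficient is $\mu/(t-R)$, and the support lies in $r\le t-1$. The Liouville transform $u:=(t-R)^{\mu/2}v$ satisfies
\begin{equation}\label{equ}
\p_t^2u-\Delta u+\omega(t)u=h(t)N(u),\qquad\omega:=\frac{c_\mu}{(t-R)^2},\quad h:=(t-R)^{-\nu}\le1,
\end{equation}
where $\nu=\mu$ for \eqref{H} and $\nu=\mu(p-1)/2$ for \eqref{P}. We write $\|\cdot\|$ for the $L^2$ norm and set
\[
M(t):=\|u\|^2,\qquad E_0(t):=\tfrac12\big(\|u_t\|^2+\|\nabla u\|^2\big).
\]
All estimates are for sufficiently large $t$, and constants may depend on the solution. Since $(\p_t^2-\Delta)u$ is continuous in time with values in $L^2$, the multiplier identities below are justified by approximation with smooth solutions of the linear inhomogeneous wave equation.

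\subsection{Proof of Theorem \ref{T2}}

Here $0\le c_\mu<\frac14$. Put $V:=h\,V_\gamma*u^2$ and
\begin{gather*}
P:=\frac14\int Vu^2dx,\qquad E:=E_0+\frac12\omega M-P,\\
J:=\int u_t(x\cdot\nabla u+mu)\,dx,\qquad D:=tE+J.
\end{gather*}
Let $a:=3-\gamma-\mu\ge2$ and $a(t):=3-\gamma-\frac{\mu t}{t-R}=a+O(t^{-1})$. The energy and dilation identities are
\begin{equation}\label{ED}
E'=\frac12\omega'M+\frac{\mu}{t-R}P,\qquad D'=\Big(\omega+\frac t2\omega'\Big)M-a(t)P\le-a(t)P.
\end{equation}
The support condition gives
\begin{equation}\label{PM}
P\ge ct^{-\gamma-\mu}M^2\ge ct^{-1}M^2.
\end{equation}

Let $\cL u:=u_t+u_r+mu/r$, and let $\nabla^{\rm tan}$ be the part of the gradient tangent to the spheres $r=\text{const}$. We use the identities
\begin{align*}
\|x\cdot\nabla u+mu\|^2&=\|ru_r\|^2-m(m+1)M,\\
\|\nabla u\|^2&=\|u_r+mu/r\|^2+\|\nabla^{\rm tan}u\|^2+m(m-1)\|u/r\|^2.
\end{align*}
Since $m\ge1$ and $r\le t$, they give
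\begin{align}
tE_0\pm J&\ge\frac Mt+\frac1{2t}\int(t^2-r^2)|\nabla u|^2dx,\label{c1}\\
tE_0+J&\ge\frac t4\|\cL u\|^2+\frac t2\|\nabla^{\rm tan}u\|^2.\label{c2}
\end{align}
In particular, $D\ge-tP$.

\medskip\noindent
{\bf Step 1. We have $D\ge0$, $\int^\infty P\,dt<\infty$ and $P\to0$.}
Suppose that $D<0$ at some large time. Since $D'\le a(t)D/t$, we get $tP\ge-D\ge ct^a$. The potential energy of $v$ is $P_v:=hP$, so $P_v\ge ct^{2-\gamma-2\mu}\to\infty$.

The energy $E_v:=\frac12(\|v_t\|^2+\|\nabla v\|^2)-P_v$ is nonincreasing. Thus $M_v:=\|v\|^2$ satisfies, for large $t$,
\[
M_v''+\frac{\mu}{t-R}M_v'=4\|v_t\|^2+4P_v-4E_v\ge P_v,\qquad M_v\le Ct^{\gamma/2}P_v^{1/2}.
\]
Test the first inequality with $\chi(t/T)^4$, where $0\le\chi\in C_0^\infty(1,4)$ and $\chi=1$ on $[2,3]$. The second inequality and Cauchy--Schwarz give $\int_{2T}^{3T}P_v\,dt\le CT^{\gamma-3}$. This contradicts $P_v\to\infty$.

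Hence $D\ge0$, and \eqref{ED} gives $\int^\infty P\,dt<\infty$. By \eqref{ED} and \eqref{PM}, $E$ has a finite limit. In particular, $E_0\le C+P$.

To see that $P\to0$, set $\varrho:=h^{1/2}u^2$. The definition of $P$ gives
\begin{equation}\label{ball}
\int_{B(x,l)}\varrho\,dy\le CP^{1/2}l^{\gamma/2}\qquad(x\in\R^n,\ l>0).
\end{equation}
We use Hardy's inequality for $|x-y|\le1$, and \eqref{ball} on dyadic shells for $|x-y|>1$. This gives $\|V\|_\infty\le C(1+P)$. Therefore
\[
|P'|\le CP+\|Vu\|\,\|u_t\|\le C(1+P)^{3/2}.
\]
As $P$ is integrable, $P\to0$. Consequently $E_0$ is bounded.

\medskip\noindent
{\bf Step 2. Estimates of the convolution term.}
Set $k(t):=t^{-1}+P(t)$. Then $k\to0$, and $\int^\infty k^{1+\eta}dt<\infty$ for every $\eta>0$. Put
\[
e:=|\nabla^{\rm tan}u|^2+{\bf 1}_{\{r<t/2\}}|\nabla u|^2+k|\nabla u|^2.
\]
Since $D$ is bounded above, \eqref{c1} and \eqref{c2} give
\begin{equation}\label{good}
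\|\cL u\|^2+\int e\,dx\le Ck.
\end{equation}
Let $l:=k^{-1/(4-\gamma)}\le t^{1/3}$, so that $k^{1/2}l^{\gamma/2}=kl^2=l^{\gamma-2}$. We claim that, for every small $\e>0$,
\begin{equation}\label{conv}
\begin{gathered}
\|V_\gamma*\varrho\|_\infty\le Ck^{1-\e}l^{2-\gamma},\qquad\|V_{\gamma+1}*\varrho\|_\infty\le Ck^{1-\e}l^{1-\gamma},\\
\int(V_{\gamma+1}*\varrho)\varrho\,dx\le Ck^{1-\e}l^{-1}.
\end{gathered}
\end{equation}

Write $y=(y_1,y')$. We have $|y|^{-2}\le|y_1|^{-2\e}|y'|^{-2+2\e}$. The fractional Hardy inequalities in $\R$ and $\R^{n-1}$, followed by Young's inequality on the Fourier side, give
\[
\int\frac{f^2}{|y|^2}dy\le C\big\||\p_1|^\e|\nabla'|^{1-\e}f\big\|^2\le Ck^{-\e}\big(k\|\p_1f\|^2+\|\nabla'f\|^2\big).
\]
Fix $x$, and choose the first axis parallel to $x$. If $|x|\le t/3$, then $B(x,2l)\subset\{r<t/2\}$. If $|x|>t/3$, then $|\nabla'u|\le|\nabla^{\rm tan}u|+C(l/t)|\nabla u|$ on $B(x,2l)$. In both cases $|\nabla'u|^2\le Ce$ on this ball. Applying the last inequality to a cutoff of $h^{1/4}u$, we obtain
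\begin{equation}\label{loc}
\int_{B(x,l)}\frac{\varrho(y)}{|x-y|^2}dy\le Ck^{-\e}\int_{B(x,2l)}(e+l^{-2}\varrho)\,dy\le Ck^{1-\e}.
\end{equation}
Since $\gamma+1\le2$, this bounds the part $|x-y|\le l$ in the first two estimates of \eqref{conv}. The part $|x-y|>l$ is bounded by \eqref{ball}.

In the third estimate, the part $|x-y|>l$ is at most $CP/l$. For the remaining part, integrate the first inequality of \eqref{loc} against $l^{1-\gamma}\varrho(x)\,dx$. By \eqref{ball} and \eqref{good}, the result is at most
\[
Cl^{1-\gamma}k^{-\e}\big(k^{1/2}l^{\gamma/2}\cdot k+l^{\gamma-2}P\big)\le Ck^{1-\e}l^{-1}.
\]
This proves \eqref{conv}.

\medskip\noindent
{\bf Step 3. The energy tends to zero.}
For $|z|\le1$, write $u^z:=u(\cdot+z,t)$ and $w:=u^z-u$. The quantity
\[
\cE_z:=\frac12\int\{w_t^2+|\nabla w|^2+(\omega-V)w^2\}\,dx
\]
satisfies
\[
\cE_z'=\frac12\int(\omega'-V_t)w^2dx+\int(V^z-V)u^zw_t\,dx,\qquad\omega'\le0.
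\]
The kernels $V_\gamma$ and $V_{\gamma+1}$ are positive definite. So translating one of the two factors $\varrho$ does not increase the associated quadratic forms. In particular, $\int Vw^2dx\le16P$.

Let $W:=h\,V_\gamma*w^2$. Since $(u^2)_t=2u\cL u-\operatorname{div}(u^2x/r)$, we have
\[
\int V_tw^2dx=\frac{h'}{h}\int Vw^2dx+2\int Wu\,\cL u\,dx+\int u^2\p_rW\,dx.
\]
We have $\|Wu\|^2\le C\|V\|_\infty P$. By \eqref{good} and \eqref{conv}, the three terms are bounded by
\[
Ck^2,\qquad Ck\,(k^{1-\e}l^{2-\gamma})^{1/2},\qquad Ck^{1-\e}l^{-1}.
\]
Next, $|V^z-V|\le\int_0^1|\nabla V|(\cdot+\vartheta z)\,d\vartheta$, and \eqref{conv} gives
\[
\|(V^z-V)u^z\|^2\le Ck^{1-\e}l^{1-\gamma}\cdot k^{1-\e}l^{-1}=Ck^{2-2\e}l^{-\gamma}.
\]
Recall that $\gamma>0$ and that $\|w_t\|$ is bounded. For $\e$ small we conclude that $\cE_z'\le Ck^{1+\eta}$ for some $\eta>0$, uniformly in $z$. Hence, for $t\ge T$,
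\[
\|\nabla w(t)\|^2\le2\cE_z(T)+CP(t)+C\int_T^\infty k^{1+\eta}dt'.
\]
For fixed $T$, $\cE_z(T)\to0$ as $z\to0$. Therefore
\[
\lim_{d\to0}\ \limsup_{t\to\infty}\ \sup_{|z|\le d}\|\nabla w(t)\|=0.
\]

By \eqref{PM} and Step 1, there are times $t_j\to\infty$ with $M(t_j)\to0$. Mollifying at scale $d$ gives
\[
\|\nabla u\|\le Cd^{-1}M^{1/2}+\sup_{|z|\le d}\|\nabla w\|.
\]
So $\|\nabla u(t_j)\|\to0$. By \eqref{good} and Hardy's inequality, also $\|u_t(t_j)\|\to0$. Thus the limit of $E$ is zero.

\medskip\noindent
{\bf Step 4. The solution vanishes.}
Set $Z(t):=\int_t^\infty M(t')t'^{-3}dt'$. Step 3, \eqref{ED} and $c_\mu<\frac14$ give $E\le Z/4$. Together with \eqref{c1}, this yields
\begin{equation}\label{DZ}
E_0\le\frac Z4+P,\qquad D\le tE+tE_0-\frac Mt\le\frac t2Z+tP-\frac Mt.
\end{equation}
Let $g>0$ solve $g'=a(t)g/t$, so that $g$ is comparable to $t^a$. By \eqref{ED} and \eqref{DZ},
\begin{equation}\label{Lyap}
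\Big\{g\Big(D-\frac t2Z\Big)\Big\}'\le\frac{a(t)g}{t}\Big(D-\frac t2Z-tP\Big)+\frac{gM}{2t^2}\le-\frac{gM}{t^2}.
\end{equation}
By \eqref{PM}, $t^{-2}M\le P+Ct^{-1-a}$. Also $\int_t^\infty P\,dt'\le D$, by \eqref{ED} and $D\ge0$. Hence $tZ\le D+Ct^{-a}$. The quantity in braces in \eqref{Lyap} is therefore at least $\frac12gD-C$, and we obtain
\begin{equation}\label{dec}
\int_t^\infty P\,dt'\le Ct^{-a},\qquad\int^\infty t^{a-2}M\,dt<\infty.
\end{equation}

Put $\widehat M:=t^{a-1}M$ and $(\widehat E,\widehat P,\widehat Z):=t^{a+1}(E_0,P,Z)$. By \eqref{dec}, $\widehat Z\to0$. Moreover, there are times $t_j\to\infty$ at which $\widehat P$ is bounded and $\widehat M\to0$. By \eqref{c1}, \eqref{DZ} and the inequality $\|V_\gamma*u^2\|_\infty\le C\|u\|^{2-\gamma}\|\nabla u\|^\gamma$, we have
\[
\widehat M\le\widehat E,\qquad\widehat E\le\frac{\widehat Z}{4}+\widehat P,\qquad\widehat P\le C\widehat M^{2-\gamma/2}\widehat E^{\gamma/2}\le C\widehat E^2.
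\]
It follows that $\widehat P(t_j)\to0$ and $\widehat E(t_j)\to0$. By continuity, $\widehat E\le\widehat Z/2$ for all $t\ge t_j$ once $j$ is large. On the other hand, the definition of $Z$ gives
\[
\widehat Z(t)\le\frac1{a+1}\sup_{t'\ge t}\widehat M(t')\le\frac13\sup_{t'\ge t}\widehat E(t').
\]
Hence $\sup_{t\ge t_j}\widehat E=0$, and $u$ vanishes for large $t$. \qed

\subsection{Proof of Theorem \ref{T3}}

Now put
\begin{gather*}
\Pi:=\frac{h|u|^{p+1}}{p+1},\qquad P:=\int\Pi\,dx,\\
a:=2-m(p-1)-\nu,\qquad a(t):=2-m(p-1)-\frac{\nu t}{t-R}.
\end{gather*}
The assumption $p\le p_K(n+\mu)$ says exactly that $a\ge1$. It also implies $p\le2$, $(n+\mu)(p-1)\le3$ and $\frac{2(p+1)}{p-1}-\mu\ge2n$. By Young's inequality, for every $\e>0$,
\begin{equation}\label{Young}
t^{-2}u^2\le\e\Pi+C_\e t^{-2n}.
\end{equation}

\medskip\noindent
{\bf Step 1. We have $\int^\infty P\,dt<\infty$.}
Write $(t,x)=\rho y$, where $\rho=e^\tau$ and $y$ lies on the unit hyperboloid $\mathbf H^n$. Let $w:=\rho^mu$. Since $r\le t-1$ on the support of $u$, the function $w(\tau)$ is defined for all large $\tau$ and has compact support in $\mathbf H^n$. It solves
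\[
w_{\tau\tau}+\mathcal Aw+\rho^2\omega w=\rho^{2-m(p-1)}h\,G(w),\qquad\mathcal A:=-\Delta_{\mathbf H^n}-m^2\ge0.
\]
In this step, norms and integrals are taken over $\mathbf H^n$. Set
\[
\cP:=\int\rho^{n+1}\Pi,\qquad\cM:=\int\rho^2\omega w^2,
\]
\[
\cE:=\frac12\big\{\|w_\tau\|^2+\langle\mathcal Aw,w\rangle+\cM\big\}-\cP.
\]
By \eqref{Young}, $\int\rho^2t^{-2}w^2\le\e\cP+C_\e e^{-\tau}$. This controls $\cM$, and it also controls the second term in
\[
\cE'=-\int a(t)\rho^{n+1}\Pi+\frac12\int\p_\tau(\rho^2\omega)w^2\le-\frac14\cP+Ce^{-\tau}.
\]
Suppose that $\int^\infty\cP\,d\tau=\infty$. Then $\cE\to-\infty$. For large $\tau$, the function $\mathcal I:=\|w\|^2$ satisfies
\begin{align*}
\mathcal I''&=\Big(4+\frac{p-1}2\Big)\|w_\tau\|^2+\frac{p-1}2\big\{\langle\mathcal Aw,w\rangle+\cM\big\}+(p-1)\cP-(p+3)\cE\\
&\ge\Big(4+\frac{p-1}2\Big)\|w_\tau\|^2+1.
\end{align*}
As in \cite{L74}, $\mathcal I^{-(p-1)/8}$ is then eventually positive, concave and strictly decreasing. This is impossible on a half-line. Hence $\int^\infty\cP\,d\tau<\infty$.

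The claim follows, because $dx\,dt=\rho^{n+1}d\tau\,dy$ and the part of $\supp u$ where $\rho$ is bounded is compact.

\medskip\noindent
{\bf Step 2. We have $\int^\infty tP\,dt<\infty$.}
Let $U:=\int(t^2+r^2)\Pi\,dx$, so that $t^2P\le U\le2t^2P$. H\"older's inequality on the ball $r\le t$ gives
\begin{equation}\label{MU}
M\le Ct^{\frac{(n+\mu)(p-1)-4}{p+1}}U^{\frac2{p+1}}\le Ct^{-1/3}(1+U).
\end{equation}
Let $\Omega_{ij}:=x_i\p_j-x_j\p_i$, and define the conformal energy by
\[
Q:=Q_0+\frac12\int(t^2+r^2)\omega u^2dx-U,
\]
where
\[
2Q_0:=\|tu_t+x\cdot\nabla u+2mu\|^2+\|t\nabla u+xu_t\|^2+\sum_{i<j}\|\Omega_{ij}u\|^2.
\]
The conformal identity is
\[
Q'=\int\Big\{2t\omega+\frac{t^2+r^2}2\omega'\Big\}u^2dx-\int\Big\{2t\big(2-m(p-1)\big)-\nu\frac{t^2+r^2}{t-R}\Big\}\Pi\,dx.
\]
Using $2t\ge(t^2+r^2)/t$ and \eqref{MU}, we get
\[
Q'\le-\frac{a-Ct^{-1/3}}{t}U+Ct^{-4/3},\qquad-Q\le(1+Ct^{-1/3})U+Ct^{-1/3}.
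\]
In particular, $Q$ is bounded above.

Suppose that $\int^\infty U\,dt/t=\infty$. Then $Q\to-\infty$, and the two inequalities give
\[
\{\log(-Q)\}'\ge\frac at-Ct^{-4/3}.
\]
Hence $U\ge ct^a$ and $P\ge ct^{a-2}\ge c/t$, which contradicts Step 1. Therefore
\begin{equation}\label{QU}
\int^\infty U\,\frac{dt}{t}<\infty,\qquad Q_0+M\le C(1+U).
\end{equation}
We fix times $t_j\to\infty$ with $U(t_j)\to0$. By \eqref{MU}, $M(t_j)\to0$.

\medskip\noindent
{\bf Step 3. We have $E_0(t)\to0$.}
The quantity $Q_0+M$ controls $\|(t-r)\nabla u\|^2$ and $\|\Omega_{ij}u\|^2$. Also $t-r\ge1$ on the support. Let $q:=\frac{2n}{n-2}$. We apply the Sobolev inequality on the ball $r<t/2$ and on the cylinder $(t/2,t)\times S^{n-1}$. With \eqref{QU}, this gives
\[
\|u\|_{L^q}\le Ct^{-\frac{n-1}{n}}(1+U)^{1/2}.
\]
Since $p+1<2p<q$, we can write $2p=(1-\vartheta)(p+1)+\vartheta q$ with $0<\vartheta<1$. Note that $1-\vartheta+\vartheta q/2\le p\le2$. H\"older's inequality yields
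\[
\|hG(u)\|^2\le CP^{1-\vartheta}\|u\|_{L^q}^{\vartheta q}\le Ct^{-2-\frac{2\vartheta}{n-2}}(1+U)^2.
\]
Also $\|\omega u\|\le Ct^{-2}(1+U)$. By \eqref{QU}, $\|(\p_t^2-\Delta)u\|$ is integrable in time. Hence there is a free wave $u^+$ of finite energy with $\|\nabla_{t,x}(u-u^+)(t)\|\to0$.

The high-frequency part of $\nabla u^+(t)$ is small in $L^2$, uniformly in $t$. Since $M(t_j)\to0$, it follows that $\|\nabla u^+(t_j)\|\to0$. But $\|\nabla u^+(t)\|^2$ converges to the energy of $u^+$, by the Riemann--Lebesgue lemma. Thus $u^+=0$ and $E_0\to0$.

\medskip\noindent
{\bf Step 4. The solution vanishes.}
Let $\psi:=r^mu$, $\alpha:=t+r$ and $\beta:=t-r$. In this step every density is understood to be integrated over $S^{n-1}$. Let $\nabla_S$ be the gradient on $S^{n-1}$, and put
\[
W:=\frac{|\nabla_S\psi|^2+m(m-1)\psi^2}{2r^2}+\frac\omega2\psi^2-r^{n-1}\Pi.
\]
Fix a large $T_*$, and let $T\ge T_*$. Multiply the equation for $\psi$ by $(\alpha-T)\psi_\alpha+(\beta-T)\psi_\beta$, which is the dilation about the point $(x,t)=(0,T)$. This gives
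\begin{multline*}
\p_\alpha\big\{2(\beta-T)\psi_\beta^2+(\alpha-T)W\big\}+\p_\beta\big\{2(\alpha-T)\psi_\alpha^2+(\beta-T)W\big\}\\
=\frac{T-R}{t-R}\,\omega\psi^2-\Big\{2-m(p-1)-\nu\frac{t-T}{t-R}\Big\}r^{n-1}\Pi.
\end{multline*}
We integrate over the region $\{0<\beta<T<\alpha,\ t<t_j\}$, in which $t>\alpha/2>T/2$. The coefficient of $r^{n-1}\Pi$ in braces is at least $a>0$. Since $c_\mu\le\frac14$ and $T_*$ is large, the right side is at most $3T\alpha^{-3}\psi^2$.

The boundary terms are as follows.
\begin{itemize}
\item On $\beta=0$ there is no contribution, since $\psi$ vanishes for $\beta\le1$.
\item On $\beta=T$ the contribution is $2\int(\alpha-T)\psi_\alpha^2\,d\alpha\ge0$.
\item On $\alpha=T$ the contribution is $2\int_0^T(T-\beta)\psi_\beta^2\,d\beta$.
\item On $t=t_j$ the contribution is at least $-C(TE_0+tP+M/t)|_{t=t_j}$, which tends to zero by Steps 2 and 3.
\end{itemize}
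Letting $j\to\infty$, we obtain
\begin{equation}\label{ext}
2\int_0^T(T-\beta)\psi_\beta^2\big|_{\alpha=T}\,d\beta\le3T\iint_{0<\beta<T<\alpha}\alpha^{-3}\psi^2\,d\alpha\,d\beta.
\end{equation}

On $\alpha=T$, the Cauchy--Schwarz inequality and $\psi|_{\beta=0}=0$ give
\[
\psi^2\le\log\frac{T}{T-\beta}\int_0^T(T-\beta')\psi_\beta^2\,d\beta'.
\]
Since $\int_0^T(T-\beta)\log\frac{T}{T-\beta}\,d\beta=\frac{T^2}{4}$, the left side of \eqref{ext} is at least
\[
\frac{8}{T^2}\int_0^T(T-\beta)\psi^2\big|_{\alpha=T}\,d\beta.
\]
Divide \eqref{ext} by $T$ and integrate over $T\in(T_*,\infty)$. We find $8\mathcal J\le3\mathcal J$, where
\[
\mathcal J:=\iint_{0<\beta<\alpha,\ \alpha>T_*}\frac{\alpha-\beta}{\alpha^3}\,\psi^2\,d\alpha\,d\beta\le C\int_{T_*/2}^\infty\frac{M}{t^2}\,dt.
\]
The last integral is finite by \eqref{QU}. Hence $\mathcal J=0$, and $u$ vanishes for $t>T_*$. \qed

\end{document}
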